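\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}[2]{\langle #1,#2^{\vee}\rangle}
\DeclareMathOperator{\Inv}{Inv}

\title[Positive Chain Formulas in All Types]{Positive Chain Formulas for Equivariant Schubert Classes in All Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The restriction $\tau_u(v)$ of an equivariant Schubert class to a fixed point can be computed by degenerating a moment map. Zara obtained in this way a sum over chains with positive integral terms in types $A$ and $C$, and Sabatini and Tolman reached types $B$ and $D$ by combining terms.

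We prove a chain formula that is positive and integral term by term for every root system, including the exceptional and Kac--Moody ones. The degenerate moment map is used along the edges of its polytope, and elsewhere the height function is rotated. We also prove that the rotation is necessary: with a fixed height function and arbitrary moment maps, the terms can be made polynomial exactly in the finite types $A$, $B$, $C$, $G_2$, and integral exactly in types $A$, $C$, $G_2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M=G/B$ be the flag manifold of a complex semisimple group, with simple roots $\alpha_1,\ldots,\alpha_n$, Weyl group $W$, and the usual action of a maximal torus $T$. Both the fixed points and the equivariant Schubert classes $\tau_u$ are indexed by $W$. The restrictions $\tau_u(v)$ determine the ring $H_T^*(M)$, and the subword formula of Andersen, Jantzen and Soergel \cite{AJS} and Billey \cite{Bi} shows that
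$$\tau_u(v)\in\ZZ_{\geqslant0}[\alpha_1,\ldots,\alpha_n].$$

Goldin and Tolman \cite{GT} compute $\tau_u(v)$ from a moment map, as a sum of rational functions indexed by the maximal ascending chains from $u$ to $v$. Zara \cite[Theorem 6.1]{Za} degenerates the moment map and obtains terms that are positive and integral in types $A$ and $C$. His terms have denominators $2$ in type $B$, and need not be polynomials in types $D$ and $F_4$. Sabatini and Tolman \cite{ST} allow a different moment map at every vertex, and combine terms to obtain positive integral formulas in types $B$ and $D$. They set the goal of making the contributions positive and integral whenever possible, and of understanding when this happens. As far as we know, the method has not been carried beyond the classical types.

Our main result, Theorem~\ref{thm:main}, removes the restriction on the type. For every finite or Kac--Moody root system, and every ordering of the simple roots, it writes $\tau_u(v)$ as a sum over chains with $\ell(v)-\ell(u)$ edges. Each edge cancels one inversion of $v$, and the chain contributes a positive integer times the product of the remaining inversions. With the standard ordering, this is Zara's formula in type $A$, and in types $B$, $C$, $D$ its terms are indexed by maximal ascending chains, with no combining of terms. In every type, the terms of Zara's formula fall into explicit groups whose sums are positive and integral.

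In general our chains ascend for a height function that rotates along the way, and not for the Bruhat order itself. One would prefer to keep the height function fixed. We prove that this is impossible, and find exactly how far each version of the method reaches among the irreducible finite types:
\begin{center}
\begin{tabular}{l|l|l}
height function & polynomial terms & integral terms\\ \hline
fixed & $A,B,C,G_2$ & $A,C,G_2$\\
rotating, without branching & $A,B,C,D,G_2$ & $A,B,C,D,G_2$\\
rotating & all types & all types
\end{tabular}
\end{center}
The first row concerns the most general formula of \cite{ST}. The negative statements are about the expansions defined in Section~\ref{sec:recursions}; they do not exclude formulas of a different nature.

The two recursions that we use are known. One is the Chevalley formula, which also underlies the path formulas of \cite{MNS}. The other is the recursion behind the subword formula; see \cite{Kn2} for its geometry, and \cite{Kn1} for the related idea of descent-cycling. In type $A$, Knutson \cite{Kn3} has a formula that generalizes both the pipe dream formula and a Chevalley-type recursion. The difficulty in mixing the two recursions is that a root could be cancelled twice. Our main new ingredient is Proposition~\ref{prop:distinct}, which shows that this cannot happen when the Chevalley formula is used only along edges of the moment polytope. Our grouping of chains follows the fibration formula of \cite{ST}, and uses a unitriangular matrix that appears in \cite{DT}.

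Section~\ref{sec:recursions} recalls the known formulas, and Section~\ref{sec:edges} proves two lemmas on orbits of weights. We define the chains in Section~\ref{sec:chains}, and state the main theorem and prove the formula in Section~\ref{sec:main}. Section~\ref{sec:classical} treats the classical types, Section~\ref{sec:compare} compares our formula with those of Zara and Billey, and Section~\ref{sec:limits} proves the classification.

\section{Schubert Classes and Their Recursions}
\label{sec:recursions}

Let $R$ be the set of real roots of a generalized Cartan matrix, with linearly independent simple roots $\alpha_1,\ldots,\alpha_n\in\ft^*$ and simple reflections $s_1,\ldots,s_n$. Fix weights $\omega_i$ with $\pr{\omega_i}{\alpha_j}=\delta_{ij}$. We write $\beta\succ0$ for a positive root, $\leqslant$ for the Bruhat order, and $\Sigma(u,v)$ for the set of maximal ascending chains from $u$ to $v$. For standard facts on Coxeter groups see \cite{BB}. In infinite type, $\tau_u$ is the class of Kostant and Kumar \cite{KK}; formulas \eqref{eq:billey} and \eqref{eq:C} below hold in that generality \cite[Chapter 11]{Ku}.

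Let $I=[i_1,\ldots,i_N]$ be a reduced word for $v$, and put
$$w_t=s_{i_1}\cdots s_{i_t},\qquad \theta_r=w_{r-1}\alpha_{i_r}.$$
Then $\Inv(v)=\{\beta\succ0\mid v^{-1}\beta\prec0\}$ consists of the distinct roots $\theta_1,\ldots,\theta_N$. Their product is denoted by $\Lambda_v^-$. Let $\cR(u,I)$ be the family of sets of positions in $I$ whose letters form a reduced word for $u$. Billey's formula \cite{Bi} is
\begin{equation}\label{eq:billey}
\tau_u(v)=\sum_{J\in\cR(u,I)}SC(J,I),\qquad SC(J,I)=\prod_{r\in J}\theta_r .
\end{equation}

We work with the ratio $\eps(u,v)=\tau_u(v)/\Lambda_v^-$. It is nonzero exactly when $u\leqslant v$, and $\eps(v,v)=1$. The Chevalley formula says that, for all $\eta\in\ft^*$,
\begin{equation}\label{eq:C}
(u\eta-v\eta)\,\eps(u,v)=\sum_{\substack{\beta\succ0\\ \ell(us_\beta)=\ell(u)+1}}\pr{\eta}{\beta}\,\eps(us_\beta,v).
\end{equation}
If $\ell(xy)=\ell(x)+\ell(y)$, cutting the word in \eqref{eq:billey} into two pieces gives
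\begin{equation}\label{eq:F}
\eps(u,xy)=\sum_{\substack{u=ab\\ \ell(u)=\ell(a)+\ell(b)}}\eps(a,x)\cdot x\,\eps(b,y).
\end{equation}
In particular, for a simple reflection $s=s_\alpha$,
\begin{align}
\eps(u,v)&=\frac1\alpha\, s\,\eps(u,sv)+[su<u]\;s\,\eps(su,sv)&&\text{if }sv<v,\label{eq:L}\\
\eps(u,v)&=\frac1{-v\alpha}\,\eps(u,vs)+[us<u]\;\eps(us,vs)&&\text{if }vs<v,\label{eq:R}
\end{align}
where a bracket is $1$ if its condition holds and $0$ otherwise.

Start from $\tau_u(v)=\Lambda_v^-\eps(u,v)$. Repeatedly use \eqref{eq:C} to rewrite a factor $\eps(p,v)$ with $p<v$, choosing each time any $\eta$ with $p\eta\neq v\eta$, and discard the terms that vanish. We call the result a \emph{Chevalley expansion} of $\tau_u(v)$. A constant dominant regular $\eta$ gives the formula of \cite{GT}, and an $\eta$ depending on $p$ gives the main formula of \cite{ST} for flag manifolds.

In a \emph{two-ended expansion} we may also apply \eqref{eq:L} or \eqref{eq:R}, provided that one of the two terms on the right is zero. In both kinds of expansion, each term is a constant times $\Lambda_v^-$, divided by a product of linear forms. An expansion is \emph{polynomial} if all its terms are polynomials, and \emph{integral} if they all lie in $\ZZ[\alpha_1,\ldots,\alpha_n]$.

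Zara's formula is the Chevalley expansion that uses $\eta=\omega_{h(p)}$, where $h(p)=\min\{i\mid p\omega_i\neq v\omega_i\}$. Let $\cC_0(u,v)$ be the set of chains in $\Sigma(u,v)$ all of whose edges $p\to ps_\beta$, with $\beta\succ0$, satisfy $\pr{\omega_{h(p)}}{\beta}>0$. Then
\begin{equation}\label{eq:zara}
\tau_u(v)=\sum_{\gamma\in\cC_0(u,v)}Z(\gamma),\qquad
Z(\gamma)=\Lambda_v^-\prod_{p\to ps_\beta}\frac{\pr{\omega_{h(p)}}{\beta}}{p\,\omega_{h(p)}-v\omega_{h(p)}} .
\end{equation}
By \cite[Theorem 6.1]{Za}, with the standard ordering of the simple roots, $Z(\gamma)$ is a polynomial with nonnegative coefficients in types $A$, $B$, $C$, and is integral in types $A$ and $C$.

\section{Edges of the Moment Polytope}
\label{sec:edges}

The stabilizer of $\omega_i$ is generated by the $s_j$ with $j\neq i$, so the orbit $W\omega_i$ carries the Bruhat order of a parabolic quotient. Explicitly, $\mu\leqslant\kappa$ if $\mu=a\omega_i$ and $\kappa=b\omega_i$ for some $a\leqslant b$. In that case $\mu-\kappa$ is a nonnegative combination of simple roots.

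\begin{lemma}\label{lem:stable}
If $\kappa\in W\omega_i$ and $\pr{\kappa}{\alpha_j}\leqslant0$, then the set $\{\mu\in W\omega_i\mid\mu\leqslant\kappa\}$ is stable under $s_j$.
\end{lemma}

\begin{proof}
Let $\mu=a\omega_i$ and $\kappa=b\omega_i$, with $a\leqslant b$. If $s_jb>b$, then $b^{-1}\alpha_j\succ0$, which forces $\pr{\kappa}{\alpha_j}=0$, and we may replace $b$ by $s_jb$. So assume $s_jb<b$. The lifting property gives $s_ja\leqslant b$, hence $s_j\mu\leqslant\kappa$.
\end{proof}

Two weights $\kappa,\nu\in W\omega_i$ are \emph{adjacent} if $(\kappa,\nu)=(w\omega_i,ws_i\omega_i)$ for some $w\in W$. This relation is symmetric and $W$-invariant. In finite type it means that $\kappa$ and $\nu$ span an edge of the convex hull of $W\omega_i$, the moment polytope of the degenerate co-adjoint orbit through $\omega_i$.

\begin{lemma}\label{lem:edge}
Let $\kappa$ and $\nu$ be adjacent. Then $\rho=\kappa-\nu$ is a root, $\pr{\nu}{\rho}=-1$, and $\kappa=s_\rho\nu$. For every root $\theta\neq\rho$,
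$$\pr{\nu}{\theta}<0\quad\Longrightarrow\quad\pr{\kappa}{\theta}\leqslant0 .$$
\end{lemma}

\begin{proof}
We may assume $\kappa=\omega_i$ and $\nu=s_i\omega_i$. Then $\rho=\alpha_i$, and the first assertions are clear. If $\pr{\kappa}{\theta}>0$, then $\theta\succ0$. Since $\theta\neq\alpha_i$, also $s_i\theta\succ0$, and therefore $\pr{\nu}{\theta}\geqslant0$.
\end{proof}

\section{Rotating Chains}
\label{sec:chains}

Let $W_i$ be the subgroup generated by $s_i,\ldots,s_n$, with $W_{n+1}=\{id\}$. Factor $v=v_1\cdots v_n$, where $v_i\in W_i$ is the shortest element of $v_iW_{i+1}$. The lengths add, so reduced words $I_i$ for the $v_i$ concatenate to a reduced word $I=[I_1,\ldots,I_n]$ for $v$. We call such a word \emph{adapted}, and fix one. Put $t_i=\ell(v_1\cdots v_i)$ and $t_0=0$. Then
\begin{equation}\label{eq:signs}
\pr{v\omega_i}{\theta_r}<0\ \text{ for }t_{i-1}<r\leqslant t_i,\qquad
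\pr{v\omega_i}{\theta_r}=0\ \text{ for }r>t_i .
\end{equation}
Indeed, $v\omega_i=w_{t_i}\omega_i$. In the first case $-w_{t_i}^{-1}\theta_r$ is a positive root of $W_i$ that $v_i$ makes negative, so it is not a root of $W_{i+1}$. In the second case $w_{t_i}^{-1}\theta_r$ is a root of $W_{i+1}$.

A \emph{state} is a pair $(p,t)$ with $p\in W$ and $0\leqslant t\leqslant N$. It has \emph{level} $i$ if $t_{i-1}\leqslant t<t_i$. Its \emph{coordinates} are
$$(a,b)=(w_t^{-1}p,\;w_t^{-1}v),$$
and it is \emph{live} if $a\leqslant b$. A live state with $t\geqslant t_i$ has $a,b\in W_{i+1}$, and so $p\in vW_{i+1}$.

The Schubert classes are attached to a height function $\langle\phi,\xi\rangle$, where $\phi$ is a moment map and $\xi$ lies in the positive chamber $C$. One can think of $(p,t)$ as the fixed point $p$, seen after $\xi$ has been rotated into the chamber $w_tC$.

Consider a state $(p,t)$ of level $i$, and put $\theta=\theta_{t+1}$ and $s=s_{i_{t+1}}$, so that $sb<b$. We allow the following moves.
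\begin{description}
\item[Orbit moves] If $p\omega_i$ and $v\omega_i$ are adjacent, we may move to $(ps_\beta,t)$, for any $\beta\succ0$ with $\ell(as_\beta)=\ell(a)+1$ and $\pr{\omega_i}{\beta}>0$. The move has \emph{multiplicity} $\pr{\omega_i}{\beta}$ and \emph{cancels} the root $p\omega_i-v\omega_i$.
\item[Wall move] If they are not adjacent, we may move to $(s_\theta p,t+1)$. This move has multiplicity $1$ and cancels $\theta$.
\item[Idle move] If they are not adjacent and $p^{-1}\theta\prec0$, we may also move to $(p,t+1)$.
\end{description}
In coordinates the three moves are
\begin{equation}\label{eq:moves}
(a,b)\to(as_\beta,b),\qquad (a,b)\to(a,sb),\qquad (a,b)\to(sa,sb),
\end{equation}
and the condition $p^{-1}\theta\prec0$ says that $sa<a$. The \emph{weight} of an orbit or wall move is its multiplicity divided by the cancelled root. An idle move has weight $1$.

A \emph{rotating chain} is a sequence of moves from $(u,0)$ to $(v,N)$. We write $\cP(u,I)$ for the set of rotating chains.

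\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item All states of a rotating chain are live, and exactly $\ell(v)-\ell(u)$ of its moves are not idle.
\item At a live state of level $i$ with $p\omega_i=v\omega_i$, the idle move is allowed, and it is the only move leading to a live state.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:moves} and the subword property, a move that ends at a live state starts at one. The last state $(v,N)$ is live. The difference $\ell(b)-\ell(a)$ is unchanged by idle moves and drops by one under the others. This proves (1).

In (2), \eqref{eq:signs} gives $\pr{p\omega_i}{\theta}<0$, so $p^{-1}\theta\prec0$. If $a\leqslant sb$, then $a\omega_i\leqslant sb\omega_i<b\omega_i=a\omega_i$, which is impossible.
\end{proof}

Omitting the idle moves leaves a path $u=p_0\to\cdots\to p_m=v$ with $m=\ell(v)-\ell(u)$, in which consecutive vertices differ by a reflection. Each edge is a Bruhat cover in the coordinates used just before or just after it.

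This path determines the rotating chain. At a vertex $p\neq v$ the chain idles until it reaches level $h(p)$, and it cannot leave that level without leaving $p$. In the adjacent case the next move is an orbit move. Otherwise the next edge is a wall move, and its reflection determines how many idle moves precede it.

\begin{example}\label{ex:B2}
In type $B_2$ let $u=s_2$ and $v=s_1s_2s_1$, with inversions $\alpha_1$, $\alpha_1+\alpha_2$, $\alpha_1+2\alpha_2$. There is one rotating chain. In coordinates it begins
$$(s_2,s_1s_2s_1)\xrightarrow{\text{wall}}(s_2,s_2s_1)\xrightarrow{\text{orbit}}(s_2s_1,s_2s_1)$$
and then idles. It cancels $\alpha_1$ and $\alpha_1+2\alpha_2$, leaving $\tau_u(v)=\alpha_1+\alpha_2$. Formula \eqref{eq:zara} gives instead $\frac12\alpha_1+\frac12(\alpha_1+2\alpha_2)$.
\end{example}

\begin{example}
In type $G_2$, with $\alpha_1$ short, let $u=s_1$ and $v=s_1s_2s_1s_2s_1$. There are two rotating chains, with all multiplicities equal to $1$. The first begins with the moves wall, wall, orbit, wall, and cancels $\theta_1,\theta_2,\theta_5,\theta_3$. The second begins with idle, wall, wall, orbit, wall, and cancels $\theta_2,\theta_3,\theta_5,\theta_4$. The remaining roots add up to
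$$\theta_4+\theta_1=(3\alpha_1+2\alpha_2)+\alpha_1=\tau_u(v),$$
while \eqref{eq:billey} gives $\theta_1+\theta_3+\theta_5$.
\end{example}

\section{Positive Formula in All Types}
\label{sec:main}

The following proposition is what makes the contributions of the chains polynomial.

\begin{prop}\label{prop:distinct}
The roots cancelled along a rotating chain are distinct elements of $\Inv(v)$.
\end{prop}

\begin{proof}
Consider first an orbit move from a state $(p,t)$ of level $i$, with coordinates $(a,b)$. Since $a\leqslant b$, the root $\rho=a\omega_i-b\omega_i$ is positive. By Lemma~\ref{lem:edge} we have $\pr{b\omega_i}{\rho}=-1$, so
$$\rho\in\Inv(b)=w_t^{-1}\{\theta_{t+1},\ldots,\theta_N\}.$$
Together with \eqref{eq:signs}, this shows that the cancelled root $w_t\rho$ equals $\theta_r$ for some $r$ with $t<r\leqslant t_i$.

Thus every move made at time $t$ cancels a root of index greater than $t$, if it cancels one at all. In particular, a root cancelled by a wall move is never cancelled later.

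Now fix an orbit move from $(p,t)$, of level $i$, that cancels $\theta_r$. Put $\nu=v\omega_i$ and $\kappa=p\omega_i=s_{\theta_r}\nu$, and let $\kappa_k=w_k^{-1}\kappa$. We claim that every later state $(q,k)$ of the chain with $k<r$ satisfies
\begin{equation}\label{eq:invariant}
w_k^{-1}q\,\omega_i\not\leqslant\kappa_k .
\end{equation}
All these states have level $i$. An orbit move of level $i$ strictly increases the left side. Hence \eqref{eq:invariant} holds just after the fixed move, and is preserved by further orbit moves.

Consider a wall or idle move from $(q,k)$, with $k+1<r$. Let $s=s_{i_{k+1}}$ and $\mu=w_k^{-1}q\omega_i$. By \eqref{eq:signs} we have $\pr{\nu}{\theta_{k+1}}<0$, and $\theta_{k+1}\neq\theta_r$. Lemma~\ref{lem:edge} then gives
$$\pr{\kappa_k}{\alpha_{i_{k+1}}}=\pr{\kappa}{\theta_{k+1}}\leqslant0 .$$
By Lemma~\ref{lem:stable}, the set of weights $\leqslant\kappa_k$ is stable under $s$. It therefore contains $\kappa_{k+1}=s\kappa_k$, and all weights below $\kappa_{k+1}$. It does not contain $\mu$, so it does not contain $s\mu$. After the move, the left side of \eqref{eq:invariant} is $\mu$ or $s\mu$, and the claim follows.

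Suppose that a later move cancels $\theta_r$ again. If it is an orbit move from $(q,k)$, then $k<r$ and $q\omega_i=\nu+\theta_r=\kappa$, contradicting \eqref{eq:invariant}. If it is a wall move, it starts at a state $(q,r-1)$, with coordinates $(a',b')$ say. Its target is live, so $a'\leqslant s_{i_r}b'$ and
$$a'\omega_i\leqslant s_{i_r}b'\omega_i=w_{r-1}^{-1}s_{\theta_r}\nu=\kappa_{r-1}.$$
This again contradicts \eqref{eq:invariant}.
\end{proof}

For $\gamma\in\cP(u,I)$, let $c(\gamma)$ be the product of the multiplicities of its moves, and let $\Inv(v,\gamma)$ be the set of inversions of $v$ that it does not cancel. Define
$$E(\gamma)=c(\gamma)\prod_{\theta\in\Inv(v,\gamma)}\theta .$$
This is a positive integer times a product of $\ell(u)$ distinct positive roots.

To compare formulas, we attach to each of their terms a sequence of \emph{marks} $(q_0,\ldots,q_n)$ in $W$. For a chain in $\cP(u,I)$ or $\cC_0(u,v)$, the mark $q_i$ is its first vertex in the coset $vW_{i+1}$. For $J\in\cR(u,I)$, the mark $q_i$ is $w_{t_i}$ times the product of the letters of $J$ in positions greater than $t_i$.

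\begin{thm}\label{thm:main}
Let $u\leqslant v$, and let $I$ be an adapted word for $v$.

\smallskip\noindent\textbf{[Part I]} For every finite or Kac--Moody root system, and every ordering of the simple roots,
\begin{equation}\label{eq:main}
\tau_u(v)=\sum_{\gamma\in\cP(u,I)}E(\gamma)=\sum_{\gamma\in\cP(u,I)}c(\gamma)\prod_{\theta\in\Inv(v,\gamma)}\theta .
\end{equation}
This is a positive integral formula.

\smallskip\noindent\textbf{[Part II]} In types $A$, $B$, $C$, $D$ with the standard ordering, \eqref{eq:main} is a two-ended expansion, and there is an explicit injection $\cP(u,I)\to\Sigma(u,v)$. The coefficient $c(\gamma)$ is $1$ in types $A$, $C$, $D$, and a power of $2$ in type $B$. In type $A$, formulas \eqref{eq:main} and \eqref{eq:zara} agree term by term.

\smallskip\noindent\textbf{[Part III]} In the generality of Part I, the terms with a given sequence of marks have the same sum in \eqref{eq:billey}, \eqref{eq:zara} and \eqref{eq:main}. In particular, the rational functions $Z(\gamma)$ with given marks add up to an element of $\ZZ_{\geqslant0}[\alpha_1,\ldots,\alpha_n]$.

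\smallskip\noindent\textbf{[Part IV]} Let $R$ be finite and irreducible, with $B_2$ counted as $C_2$.
\begin{enumerate}
\item[(a)] All restrictions $\tau_u(v)$ have polynomial Chevalley expansions if and only if $R$ has type $A$, $B$, $C$ or $G_2$.
\item[(b)] They all have integral Chevalley expansions if and only if $R$ has type $A$, $C$ or $G_2$.
\item[(c)] They all have polynomial two-ended expansions if and only if $R$ has type $A$, $B$, $C$, $D$ or $G_2$. These can then be chosen integral.
\end{enumerate}
In every affirmative case the terms can also be chosen to have nonnegative coefficients.
\end{thm}

\begin{proof}[Proof of Part I]
For a state $(p,t)$ with coordinates $(a,b)$, put $\eps_t(p)=w_t\,\eps(a,b)$. This vanishes unless the state is live. We have $\eps_0(u)=\eps(u,v)$ and $\eps_N(v)=1$, and $(v,N)$ is the only live state with $t=N$.

Let $(p,t)$ be live of level $i$, and let $\theta=\theta_{t+1}$. If $p\omega_i$ and $v\omega_i$ are adjacent, apply \eqref{eq:C} to $(a,b)$ with $\eta=\omega_i$, and act by $w_t$. This gives
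$$\eps_t(p)=\sum_\beta\frac{\pr{\omega_i}{\beta}}{p\omega_i-v\omega_i}\,\eps_t(ps_\beta),$$
summed over the orbit moves. Otherwise apply \eqref{eq:L} with $s=s_{i_{t+1}}$, and act by $w_t$. This gives
$$\eps_t(p)=\frac1\theta\,\eps_{t+1}(s_\theta p)+[p^{-1}\theta\prec0]\;\eps_{t+1}(p).$$
In both cases $\eps_t(p)$ is the sum, over the allowed moves, of the weight of the move times the value at its target.

Every move lowers $2\ell(b)-\ell(a)$, which is nonnegative on live states, so the iteration terminates. Hence $\eps(u,v)$ is the sum, over $\gamma\in\cP(u,I)$, of the product of the weights along $\gamma$. By Proposition~\ref{prop:distinct}, multiplying this product by $\Lambda_v^-$ gives $E(\gamma)$.
\end{proof}

Parts II, III and IV are proved in the next three sections. If orbit moves are forbidden, and the other two moves are allowed at every state, the same argument returns \eqref{eq:billey}: the idle moves mark the letters of the subword.

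\section{The Classical Types}
\label{sec:classical}

In the standard ordering, $\alpha_j=x_j-x_{j+1}$ for $j<n$, and $\alpha_n$ is $x_n-x_{n+1}$, $x_n$, $2x_n$, or $x_{n-1}+x_n$ in types $A$, $B$, $C$, $D$ respectively.

\begin{lemma}\label{lem:nobranch}
In these types, a rotating chain makes an idle move of level $i$ only if $p\omega_i=v\omega_i$. In type $A$ it makes no wall moves.
\end{lemma}

\begin{proof}
The coordinates of a live state of level $i$ lie in $W_i$, so $a\omega_i$ and $b\omega_i$ lie in $W_i\omega_i$. In type $A$, the group $W_i$ is $2$-transitive on this orbit, so any two distinct weights in it are adjacent. The same holds when the orbit has two elements, that is, for $i=n$, and for $i=n-1$ in type $D$. In these cases the lemma follows from Lemma~\ref{lem:basic}.

In the remaining cases $W_i\omega_i=\{\lambda\pm x_j\mid j\geqslant i\}$, where $\lambda=x_1+\cdots+x_{i-1}$ is fixed by $W_i$. The group $W_i$ is transitive on the pairs $(\pm x_j,\pm x_k)$ with $j\neq k$ and $j,k\geqslant i$. So if $a\omega_i$ and $b\omega_i$ are distinct and not adjacent, then $a\omega_i+b\omega_i=2\lambda$. With $\alpha=\alpha_{i_{t+1}}$, \eqref{eq:signs} then gives
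$$\pr{a\omega_i}{\alpha}=-\pr{b\omega_i}{\alpha}>0 .$$
Hence $s_\alpha a>a$, and the idle move is not allowed.
\end{proof}

\begin{proof}[Proof of Part II]
By Lemmas~\ref{lem:basic} and \ref{lem:nobranch}, only one term is nonzero each time \eqref{eq:L} is used. So \eqref{eq:main} is a two-ended expansion. The root $\beta$ of an orbit move of level $i$ is a root of $W_i$. Its multiplicity $\pr{\omega_i}{\beta}$ is therefore $1$, except for $\beta=x_i$ with $i<n$ in type $B$, where it is $2$.

To construct the injection, consider a state of a chain $\gamma$, with coordinates $(a,b)$. Let $z$ be the product, in order, of the simple reflections $s$ used in the idle moves made so far. We follow the pair $(za,zb)$, which starts at $(u,v)$ and is unchanged by idle moves.

The idle moves of a level are its last moves. Hence, when an orbit or wall move of level $i$ is made, $z=z_1\cdots z_{i-1}$, where $z_j$ is given by a terminal segment of $I_j$. Each $z_j$ is the shortest element of $z_jW_{j+1}$, so $\ell(zy)=\ell(z)+\ell(y)$ for all $y\in W_i$. By \eqref{eq:moves}, an orbit move replaces $za$ by an element covering it, and a wall move replaces $zb$ by an element that it covers. At the end $za=zb$.

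The two ends have therefore traced out a chain in $\Sigma(u,v)$. The kind of each move is determined by the current state. So two rotating chains can first differ only in the choice of an orbit move, and then their ascending chains have different elements of the same length. This proves injectivity.

In type $A$ there are no wall moves, so $z=w_t$ and $za=p$. At a vertex $p\neq v$ the chain idles up to time $t_{i-1}$, where $i=h(p)$. Left multiplication by $w_{t_{i-1}}$ identifies $W_i$ with $vW_i$ as graded posets. The orbit moves to live states are then exactly the edges allowed in $\cC_0(u,v)$, with the same weights as in \eqref{eq:zara}.
\end{proof}

For instance, the ascending chain attached to Example~\ref{ex:B2} is $s_2\to s_2s_1\to s_1s_2s_1$. In type $C$ our terms can differ from Zara's, because he also uses \eqref{eq:C} at antipodal weights.

\section{Chains and Subwords}
\label{sec:compare}

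\begin{proof}[Proof of Part III]
Fix $i$ and put $x=v_i$. For $a\in W_i$ and $b\in W_{i+1}$ we define $T_i(a,b)$ in three ways.
\begin{enumerate}
\item It is $\eps(ab^{-1},x)$ if $\ell(ab^{-1})=\ell(a)-\ell(b)$, and $0$ otherwise.
\item It is the sum of the products $\prod\pr{\omega_i}{\beta}/(p\omega_i-x\omega_i)$, over the chains in $\Sigma(a,xb)$ all of whose edges $p\to ps_\beta$ have $\pr{\omega_i}{\beta}>0$.
\item It is the sum of the products of weights, over the sequences of moves of level $i$ from $(a,0)$ to $(xb,\ell(x))$, formed with the word $I_i$ and the weight $x\omega_i$.
\end{enumerate}

Given marks $(q_0,\ldots,q_n)$, put $a_i=w_{t_i}^{-1}q_i\in W_{i+1}$. Cut each subword into its parts in $I_1,\ldots,I_n$, each chain of $\cC_0(u,v)$ at its marks, and each rotating chain at its first states with $t=t_i$. By Lemma~\ref{lem:basic}, the vertices of those states are the marks. The pieces can be chosen independently. So in each of \eqref{eq:billey}, \eqref{eq:zara} and \eqref{eq:main}, the terms with these marks have sum
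$$\Lambda_v^-\prod_{i=1}^n w_{t_{i-1}}T_i(a_{i-1},a_i),$$
with definition (1), (2) and (3) of $T_i$ respectively. It suffices to show that the three definitions agree.

Each of them satisfies
\begin{equation}\label{eq:transfer}
\eps(a,xy)=\sum_{b\in W_{i+1}}T_i(a,b)\cdot x\,\eps(b,y)\qquad\text{for all }y\in W_{i+1}.
\end{equation}
For (1), this is \eqref{eq:F}. For (2), iterate \eqref{eq:C} with $\eta=\omega_i$ until the coset $xW_{i+1}$ is reached, and use the special case $\eps(xb,xy)=x\,\eps(b,y)$ of \eqref{eq:F}. For (3), iterate the recursion in the proof of Part I, for the element $xy$, until $t=\ell(x)$.

In all three cases $T_i(a,b)$ does not depend on $y$. Since $\eps(b,y)=0$ unless $b\leqslant y$, and $\eps(y,y)=1$, the equations \eqref{eq:transfer} determine $T_i(a,y)$ by induction on $\ell(y)$.
\end{proof}

\section{Limits of Moment Map Degeneration}
\label{sec:limits}

We prove Part IV, starting with the affirmative statements. Zara's theorem gives (a) in types $A$, $B$, $C$, and (b) in types $A$ and $C$. Part II gives (c) in the classical types. The next lemma settles $G_2$.

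\begin{lemma}
In rank two, $\tau_u(v)$ has a Chevalley expansion with a single term, for all $u\leqslant v$. This term lies in $\ZZ_{\geqslant0}[\alpha_1,\alpha_2]$.
\end{lemma}

\begin{proof}
Let $p<v$. If $v$ covers $p$, any $\eta$ with $p\eta\neq v\eta$ leaves one term. Otherwise choose $j$ with $ps_j>p$, and take $\eta=\omega_i$ with $i\neq j$. Then $p\eta\neq v\eta$, because $v\notin\{p,ps_j\}$. At most two elements cover $p$, and $ps_j$ has coefficient $0$ in \eqref{eq:C}. So only one term remains at each step. The final term equals $\tau_u(v)$, and \eqref{eq:billey} applies.
\end{proof}

All the obstructions appear at the first step of an expansion.

\begin{lemma}\label{lem:first}
Let $u<v$, and suppose that a polynomial two-ended expansion of $\tau_u(v)$ begins with \eqref{eq:C} for the weight $\eta$. Then $\lambda=u\eta-v\eta$ is a nonzero multiple of a root, and
\begin{equation}\label{eq:partial}
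\pr{\eta}{\beta}\,\tau_{us_\beta}(v)/\lambda
\end{equation}
is a polynomial for every cover $us_\beta$ of $u$. If the expansion is integral, these polynomials are integral.
\end{lemma}

\begin{proof}
Some term is nonzero, because $\tau_u(v)\neq0$. That term is a polynomial, so $\lambda$ divides $\Lambda_v^-$. The expression \eqref{eq:partial} is the sum of the terms that come from the cover $us_\beta$.
\end{proof}

If $u$ and $v$ lie in a standard parabolic subgroup, their expansions are those of the corresponding root subsystem. It is therefore enough to disprove (a) for $D_4$, (b) for $B_3$, and (c) for $F_4$ and $E_6$. We use Bourbaki's numbering, write $w_\circ$ for the longest element, and put
$$\eta_k=\pr{\eta}{\alpha_k},\qquad y_k=\tau_{s_k}(v)=\omega_k-v\omega_k .$$

\subsection*{Type $D_4$} Take $u=id$ and $v=w_\circ s_2$. Some $\eta_k$ is nonzero, and Lemma~\ref{lem:first} then requires $y_k$ to be a multiple of a root. But
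$$y_1=2\omega_1,\qquad y_2=\omega_1+\omega_3+\omega_4,\qquad y_3=2\omega_3,\qquad y_4=2\omega_4$$
are dominant, and the only dominant root is $\omega_2$. So $\tau_u(v)$ has no polynomial Chevalley expansion.

\subsection*{Type $B_3$} Take $u=s_3s_2$ and $v=s_1s_2s_3s_2s_1s_2s_3$, so that $v=-u$ on $\ft^*$. The roots $\theta_1,\ldots,\theta_7$ are
$$x_1-x_2,\quad x_1-x_3,\quad x_1,\quad x_1+x_3,\quad x_1+x_2,\quad x_2-x_3,\quad x_2 .$$
Let $f=x_1(x_1+x_2)$ and $\eta=ax_1+bx_2+cx_3$. Then $\lambda=2(ax_1+cx_2-bx_3)$, and \eqref{eq:billey} gives the following values for the four covers of $u$.
$$\begin{array}{c|c|c|c}
us_\beta&\beta&\pr{\eta}{\beta}&\tau_{us_\beta}(v)\\ \hline
s_3s_2s_1&x_1-x_2&a-b&(x_1+x_3)f\\
s_1s_3s_2&x_1-x_3&a-c&(x_1-x_3)f\\
s_2s_3s_2&x_2+x_3&b+c&(x_1-x_3)f\\
s_3s_2s_3&x_3&2c&x_2f
\end{array}$$
Suppose that all four expressions \eqref{eq:partial} are polynomials. There are three cases.
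\begin{itemize}
\item If $\lambda$ is a multiple of $x_1$, then $b=c=0$, and the first row gives $\frac12(x_1+x_2)(x_1+x_3)$.
\item If $\lambda$ is a multiple of $x_1+x_2$, then $b=0$ and $c=a$, and the first row gives $\frac12x_1(x_1+x_3)$.
\item Otherwise $\lambda$ does not divide $f$. If $c\neq0$, the last row forces $a=b=0$, and then the second row is not a polynomial. So $c=0$. The middle rows now force $a=b$, and each of them gives $\frac12f$.
\end{itemize}
None of these lies in $\ZZ[\alpha_1,\alpha_2,\alpha_3]=\ZZ[x_1,x_2,x_3]$. So $\tau_u(v)$ has no integral Chevalley expansion.

\subsection*{Types $F_4$ and $E_6$} Let $i=2$ in $F_4$ and $i=4$ in $E_6$. Let $w_P$ be the longest element of the stabilizer of $\omega_i$, and take $u=s_i$ and $v=w_\circ w_P$.

The element $v$ is an involution, and $s_i$ is its only descent on either side. Moreover $s_i\leqslant s_iv$ and $s_i\leqslant vs_i$. So both terms are nonzero in \eqref{eq:L} and in \eqref{eq:R}, and a two-ended expansion must begin with \eqref{eq:C}.

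Write $y_{jk}=\tau_{s_js_k}(v)$, and $j\sim k$ for neighboring nodes. Formula \eqref{eq:C} at $s_k$ gives $y_{jk}=y_jy_k$ for distinct nodes that are not neighbors, and
\begin{equation}\label{eq:quadratic}
y_{jk}+y_{kj}=y_jy_k\quad(j\sim k),\qquad
y_k(y_k-\alpha_k)=\sum_{j\sim k}|\pr{\alpha_k}{\alpha_j}|\,y_{jk}.
\end{equation}
We will check two facts:
\begin{enumerate}
\item[(i)] no root divides $y_{i3}$ or $y_{3i}$;
\item[(ii)] for $k\neq3$, no root divides $y_k$.
\end{enumerate}

These rule out a polynomial expansion. The covers $s_is_3$ and $s_3s_i$ have coefficients $\eta_3$ and $\eta_3+|\pr{\alpha_i}{\alpha_3}|\eta_i$. So (i) and Lemma~\ref{lem:first} force $\eta_3=\eta_i=0$. Then $\eta_k\neq0$ for some other $k$, and each cover $s_is_k$ or $s_ks_i$ has coefficient $\eta_k$. Hence $\lambda$ divides $y_iy_k$, which contradicts (ii).

In $F_4$ we have $v=-w_P$, and
$$y_1=\omega_2,\qquad y_2=2\omega_2,\qquad y_4=s_3\omega_3 .$$
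From \eqref{eq:quadratic} we obtain, in turn,
$$y_{21}=\omega_2(\omega_2-\alpha_1),\quad y_{12}=2\omega_1\omega_2,\quad y_{32}=2\omega_2\omega_3,\quad y_{23}=-2\omega_2\cdot v\omega_3 .$$
The dominant roots are $\omega_1$ and $\omega_4$, so no conjugate of $\omega_2$ or $\omega_3$ is a multiple of a root. This proves (i) and (ii).

In $E_6$ we have $y_4=2y_2$ and, in the basis of simple roots,
\begin{align*}
y_1&=(2,2,3,4,2,1),& y_2&=(2,3,4,6,4,2),\\
y_5&=(2,4,5,8,6,3),& y_6&=(1,2,2,4,3,2).
\end{align*}
These four vectors are primitive in the root lattice, and their fourth coordinates exceed that of the highest root, which is $3$. This proves (ii).

For (i), the relations \eqref{eq:quadratic} give
$$y_{43}=y_1(y_1-\alpha_1)+y_3(y_3-\alpha_3)-y_1y_3,\qquad y_{34}=y_3y_4-y_{43},$$
where $y_1=\omega_1+\omega_6-\alpha_5-\alpha_6$, $y_3=\omega_3+\omega_5-\alpha_5-\alpha_6$ and $y_4=2\omega_4$. At the point $a\alpha_5^\vee+b\alpha_6^\vee$ we have $y_1=-a$, $y_3=-b$ and $y_4=\alpha_1=\alpha_3=0$. Therefore
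$$y_{43}=-y_{34}=a^2-ab+b^2$$
on this plane. A real linear form vanishes at some nonzero point of the plane, so it divides neither $y_{43}$ nor $y_{34}$. This proves (i), and completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
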